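# A SHORT PROOF OF THE POSTERIOR CONVERGENCE RATE OF DIRICHLET MIXTURES AT SMOOTH DENSITIES

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorem of Ghosal and van der Vaart on the posterior convergence rate of Dirichlet mixtures of normals at a twice differentiable density. It rests on one deterministic inequality: for data in a bounded interval, the marginal likelihood of the Dirichlet mixture is not much smaller than the likelihood of any normal mixture with the same or a larger bandwidth. This inequality controls both the numerator and the denominator in Bayes' formula. No tests, entropy bounds or prior masses of Kullback–Leibler neighborhoods are needed. Three hypotheses of the original theorem can be dropped, and its best rate improves from $n^{-2/5}(\log n)^{4/5}$ to $n^{-2/5}(\log n)^{3/5}$.

**1. Introduction.** Normal mixtures with a Dirichlet process [3] as mixing distribution have been used as priors for a density since the work of Lo [11]. Rates of convergence were first obtained for a true density that is itself a normal mixture [5]. Ghosal and van der Vaart [6] then treated a twice differentiable true density, for which the bandwidth must shrink with the sample size, and reached the rate $n^{-2/5}$ up to a logarithmic factor. Their proof combines a general rate theorem based on tests, entropy bounds for normal mixtures, a small ball estimate for the Dirichlet distribution, comparisons of Kullback–Leibler and Hellinger distances, and a study of the posterior tail mass of the mixing distribution.

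Kruijer, Rousseau and van der Vaart [10] and Shen, Tokdar and Ghosal [14] obtained rates that adapt to the smoothness; see also Chapter 9 of [7]. The stick-breaking sieve of [14] replaces the study of the posterior tail mass, under a tail condition on the base measure, but the other ingredients remain. The methods of Walker, Lijoi and Prünster [16] and Zhang [19] avoid tests, but for the ordinary posterior they still cover the model by small sets, and they still require a prior concentration estimate.

In this paper we replace these ingredients by a pointwise lower bound on the marginal likelihood. If $L$ is the likelihood ratio and $\Pi$ the prior, then, as observed by Walker and Hjort [15],

$$\int_A L\,d\Pi\le(\sup L)^{1/2}\int_A L^{1/2}\,d\Pi .$$

The last integral has a small expectation when $A$ is far from the true density, whatever the size of $A$. We show that the supremum of $L$ over all mixing distributions and all bandwidths above $\tau$ is at most a moderate multiple of the Dirichlet average of $L$ at bandwidth $\tau$. Since this average has expectation at most one, the supremum cannot be large. Read in the other direction, the same inequality shows that the denominator of the posterior cannot be small.

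Bounds of this kind for Dirichlet averages over a finite alphabet are classical in universal coding [9]. Our Lemma 3 is a sparse version, proved by comparing monomials as in Cover and Ordentlich [2]. The reduction to a finite mixture by Carathéodory's theorem comes from [5], and the order of the number of components that we use is known for additive and divergence errors [18, 12]. We obtain it with a *relative* error from a Gaussian Riemann sum, a device familiar in numerical analysis [13]. The treatment of very small bandwidths through their prior mass is the usual one [1, 4]. What we have not found in earlier work is the resulting inequality for Dirichlet mixtures (Theorem 3), its use on both sides of Bayes' formula, and the scaling argument in Lemma 1.

1.1. *Notation.* The observations $X_1,\dots,X_n$ are a random sample from a distribution $P_0$ on $\mathbb R$ with density $p_0$. The symbols $\mathrm E$ and $O_P$ refer to this sample, and $P_0f=\int f\,dP_0$. We write $\lambda$ for Lebesgue measure and $h^2(p,q)=\int(\sqrt p-\sqrt q)^2\,d\lambda$. The $N(0,\sigma^2)$ density is $\phi_\sigma$, and

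$$p_{F,\sigma}(x)=\int\phi_\sigma(x-z)\,dF(z),\qquad q_\sigma=p_{P_0,\sigma}=p_0*\phi_\sigma .$$

The law of the Dirichlet process with finite, nonzero base measure $\alpha$ is $D_\alpha$, and $|\alpha|=\alpha(\mathbb R)$. The relation $\lesssim$ allows a constant factor that does not depend on $n$.

1.2. *Assumptions.* We adopt the standing assumption of [6], that $h(p_0,q_\sigma)=O(\sigma^2)$ as $\sigma\to0$. Because $h^2\le2$, it is equivalent to the existence of a constant $H$ with

$$h^2(p_0,q_\sigma)\le H\sigma^4\qquad\text{for all }\sigma>0. \tag{1.1}$$

No other smoothness of $p_0$ is used. A sufficient condition is verified in Remark 1.

1.3. *Organization.* Section 2 states the results. Section 3 contains two approximation lemmas, and Section 4 the bound on the marginal likelihood. The two theorems of Section 2 are proved in Sections 5 and 6. The only outside facts used, beyond elementary inequalities, are Poisson's summation formula, Carathéodory's theorem and the moments of the Dirichlet distribution.

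**2. Main results.** Under the prior $\Pi_n$, the density is $p_{F,\sigma}$, where $F$ and $\sigma$ are independent and:

- $F\sim D_\alpha$;
- $\sigma/\sigma_n\sim G$, for constants $\sigma_n$ with $n^{-a_1}\lesssim\sigma_n\lesssim n^{-a_2}$, where $0<a_2<a_1<1$;
- $G$ is a fixed distribution on $(0,\infty)$ with $G(s)\lesssim e^{-\beta s^{-\gamma}}$ as $s\to0$, where $\beta>0$ and $\gamma>1$.

We call $\varepsilon_n$ a posterior rate if, for some constant $M$, the posterior probability of $\{h(p_0,p_{F,\sigma})>M\varepsilon_n\}$ tends to zero in $P_0^n$-probability.

THEOREM 1. *Let $p_0$ have compact support, and let $\alpha$ have a continuous positive density on an interval containing this support. Then, for every $\kappa>\gamma/(2(\gamma-1))$,*

$$\varepsilon_n=\max\{(n\sigma_n)^{-1/2}(\log n)^{3/4},\ n^{-1/2}\sigma_n^{-\kappa},\ \sigma_n^2\} \tag{2.1}$$

*is a posterior rate. If $G(s_0)=0$ for some $s_0>0$, in particular if $G$ has compact support in $(0,\infty)$, the middle term can be deleted.*

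This contains every assertion of Theorem 1 of [6]. That theorem has $\log n$ in place of $(\log n)^{3/4}$ in the first term. Its last term is $\sigma_n^2\log n$, reduced to $\sigma_n^2$ when the support of $p_0$ is a finite union of intervals on which $P_0(I)\gtrsim\lambda(I)^a$ for all subintervals $I$. It also assumes that $a_2\ge(4+\gamma)^{-1}$ and that $1-G(s)\lesssim e^{-\beta s^\gamma}$ as $s\to\infty$. None of these three conditions is needed here.

For compactly supported $G$, the choice $\sigma_n=n^{-1/5}(\log n)^{3/10}$ gives the rate $n^{-2/5}(\log n)^{3/5}$. An inverse gamma distribution for $(\sigma/\sigma_n)^2$, which is excluded in [6], is covered with $\gamma=2$, although the middle term then makes the bound slower. We do not claim that (2.1) is sharp, and we do not address adaptation.

The same proof applies to densities with exponentially small tails.

THEOREM 2. *Let $c,d,\nu>0$. Suppose that $P_0[-a,a]^c\le e^{-ca^\nu}$ for large $a$, that $\alpha$ has a continuous positive density $\alpha'$ on $\mathbb R$ with $\alpha'(z)\gtrsim e^{-d|z|^\nu}$, and that $G(s_0)=0$ for some $s_0>0$. Then*

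$$\varepsilon_n=\max\{(n\sigma_n)^{-1/2}(\log n)^{3/4+1/(2\nu)},\ \sigma_n^2\} \tag{2.2}$$

*is a posterior rate.*

Theorem 2 of [6] concerns the Hellinger distance restricted to a fixed compact interval, whereas (2.2) holds on the whole line. The logarithmic exponent derived in Section 10 of [6] is $1+1/(2\nu)$; it appears as $1+\nu/2$ in the statement there, apparently by a misprint.

**3. Approximation results.** Passing from the Hellinger distance to a stronger divergence generally costs a logarithmic factor or requires a condition on the likelihood ratio (cf. [17, 8]). Here it costs nothing, because (1.1) holds at all scales at once.

LEMMA 1. *Under* (1.1), $P_0(p_0/q_\sigma)\le1+31H\sigma^4$ *for every $\sigma>0$.*

PROOF. Put $Z=p_0/q_\sigma$ and let $r\ge1$. Since $\phi_{\sigma/r}\le r\phi_\sigma$, we have $q_{\sigma/r}\le rq_\sigma$. On the set $\{Z>4r\}$ we therefore have $p_0>4q_{\sigma/r}$, and hence $p_0\le4(\sqrt{p_0}-\sqrt{q_{\sigma/r}})^2$. Integrating gives

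$$P_0(Z>4r)\le4h^2(p_0,q_{\sigma/r})\le4H\sigma^4r^{-4}.$$

Now $(Z-1)^2\le9(\sqrt Z-1)^2$ if $Z\le4$, while $(Z-1)^2q_\sigma\le Zp_0$ if $Z>4$. Thus

$$P_0Z-1=\int(Z-1)^2q_\sigma\,d\lambda\le9h^2(p_0,q_\sigma)+4P_0(Z>4)+4\int_1^\infty P_0(Z>4r)\,dr,$$

which is at most $(9+16+16/3)H\sigma^4$. □

The second lemma replaces a mixing distribution by one with few atoms. The error is relative, so we shall never need a lower bound on a mixture density.

LEMMA 2. *Let $n\ge2$, $\sigma>0$, and let $F$ be a probability measure on a compact interval $I$ of length $\ell$. There is a probability measure $F'$ on $I$, supported on at most $\ell\sigma^{-1}\sqrt{\log n}+2\log n+4$ points, such that $p_{F,\sigma}\le e^{3/n}p_{F',\sigma}$ on $I$.*

PROOF. Put $r=\sqrt{\log n}$ and $\delta=\sigma/r$. Let $Y$ be the set of points of $\delta\mathbb Z$ within distance $\sigma r+\delta$ of $I$, so that $\#Y\le\ell r/\sigma+2r^2+3$. By Poisson's summation formula,

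$$\delta\sum_{y\in\delta\mathbb Z}\phi_{\sigma/2}(y-v)=1+2\sum_{k\ge1}e^{-\pi^2k^2r^2/2}\cos(2\pi kv/\delta).$$

The right side differs from 1 by at most $2\sum_{k\ge1}n^{-4k}\le n^{-2}$. For $v\in I$, the terms on the left with $y\notin Y$ contribute at most $2\int_{\sigma r}^\infty\phi_{\sigma/2}\,d\lambda\le e^{-2r^2}=n^{-2}$. Hence $T(v)=\delta\sum_{y\in Y}\phi_{\sigma/2}(y-v)$ satisfies $|T-1|\le1/n$ on $I$.

With $\rho=\sigma/\sqrt2$, completing the square in $y$ gives

$$k(x,z):=\delta\sum_{y\in Y}\phi_\rho(x-y)\phi_\rho(y-z)=\phi_\sigma(x-z)\,T\Big(\frac{x+z}2\Big).$$

The vector $(\int\phi_\rho(y-z)\,dF(z))_{y\in Y}$ belongs to the convex hull of the compact curve $\{(\phi_\rho(y-z))_{y\in Y}:z\in I\}$. By Carathéodory's theorem it is a convex combination of at most $\#Y+1$ points of the curve. In other words, some $F'$ supported on at most $\#Y+1$ points of $I$ has the same vector. For $x\in I$ it follows that

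$$\Big(1-\frac1n\Big)p_{F,\sigma}(x)\le\int k(x,z)\,dF(z)=\int k(x,z)\,dF'(z)\le\Big(1+\frac1n\Big)p_{F',\sigma}(x).$$

Finally, $(n+1)/(n-1)\le e^{3/n}$ for $n\ge2$. □

REMARK 1. Although the proofs do not need it, we note that (1.1) holds if $p_0$ is twice continuously differentiable with $V=\int(p_0'')^2/p_0\,d\lambda<\infty$. Indeed, $f_t=p_0*\phi_{\sqrt t}$ satisfies $\partial_tf_t=\frac12p_0''*\phi_{\sqrt t}$. By the Cauchy–Schwarz inequality, $(\partial_t\sqrt{f_t})^2\le\frac1{16}((p_0'')^2/p_0)*\phi_{\sqrt t}$, so $\|\partial_t\sqrt{f_t}\|_2\le\sqrt V/4$. Integrating over $0<t<\sigma^2$ gives (1.1) with $H=V/16$.

**4. Prior estimates.** All that we need to know about the Dirichlet process is contained in the following lemma.

LEMMA 3. *Let $U_1,\dots,U_J$ be disjoint Borel sets with $\alpha(U_j)\ge\eta$, where $0<\eta\le1$. Let $(w_1,\dots,w_J)$ be a probability vector with at most $N$ nonzero coordinates. Then, for any numbers $c_{ij}\ge0$,*

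$$\prod_{i=1}^n\sum_{j=1}^Jc_{ij}w_j\le\Big(\frac n\eta\Big)^N(en)^{|\alpha|}\int\prod_{i=1}^n\sum_{j=1}^Jc_{ij}Q(U_j)\,dD_\alpha(Q).$$

PROOF. On expanding the products, we see that it is enough to compare the monomials $\prod_jw_j^{n_j}$ and $\prod_jQ(U_j)^{n_j}$, where $\sum_jn_j=n$ and at most $N$ of the $n_j$ are nonzero. Write $b^{[k]}=b(b+1)\cdots(b+k-1)$, with $b^{[0]}=1$. For $b\ge\eta$ and $1\le k\le n$ we have $b^{[k]}\ge(\eta/n)\,k!$. Also, $|\alpha|^{[n]}\le n!\prod_{i\le n}(1+|\alpha|/i)\le n!\,(en)^{|\alpha|}$. The formula for the moments of the Dirichlet distribution therefore gives

$$\int\prod_jQ(U_j)^{n_j}\,dD_\alpha(Q)=\frac{\prod_j\alpha(U_j)^{[n_j]}}{|\alpha|^{[n]}}\ge\Big(\frac\eta n\Big)^N(en)^{-|\alpha|}\,\frac{\prod_jn_j!}{n!}.$$

The last fraction is at least $\prod_jw_j^{n_j}$, because a multinomial probability is at most one. □

Combining Lemmas 2 and 3 yields the inequality announced in the Introduction.

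THEOREM 3. *Let $B\ge1$ and $n\ge2$. Let $I$ be a compact interval of length $\ell\in[n^{-B},n^B]$ on which $\alpha\ge n^{-B}\lambda$. Then, for every probability measure $F$ on $\mathbb R$, all $\sigma\ge\tau\ge n^{-B}$ and all $x_1,\dots,x_n\in I$,*

$$\prod_{i=1}^np_{F,\sigma}(x_i)\le e^{R(\tau)}\int\prod_{i=1}^np_{Q,\tau}(x_i)\,dD_\alpha(Q),$$

*where $R(\tau)=C\{\ell\tau^{-1}(\log n)^{3/2}+(\log n)^2\}$ and $C$ depends only on $B$ and $|\alpha|$.*

PROOF. Replacing $F$ by $F*N(0,\sigma^2-\tau^2)$ reduces the problem to $\sigma=\tau$. Moving all mass outside $I$ to the nearest endpoint of $I$ can only increase $p_{F,\tau}$ on $I$, so we may assume that $F(I)=1$. Take $F'$ from Lemma 2, supported on $N\lesssim\ell\tau^{-1}\sqrt{\log n}+\log n$ points.

Split $I$ into $J=\lceil n\ell^2/\tau^2\rceil\le n^{4B+2}$ intervals $U_j$ of equal length. Each has $\alpha(U_j)\ge\eta:=n^{-6B-2}$. For $x\in I$, the function $z\mapsto(x-z)^2/(2\tau^2)$ varies by at most $\ell^2/(J\tau^2)\le1/n$ on $U_j$. Thus, with $c_{ij}=\inf_{z\in U_j}\phi_\tau(x_i-z)$,

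$$p_{F,\tau}(x_i)\le e^{3/n}p_{F',\tau}(x_i)\le e^{4/n}\sum_jc_{ij}F'(U_j),\qquad\sum_jc_{ij}Q(U_j)\le p_{Q,\tau}(x_i),$$

the last inequality holding for every $Q$. Multiply over $i$ and apply Lemma 3 with $w_j=F'(U_j)$. This proves the assertion with the exponent $4+(6B+3)N\log n+|\alpha|\log(en)$, which is at most $R(\tau)$ for a suitable $C$. □

**5. Proof of Theorem 1.** Put

$$u_n=\sigma_n^{-1}(\log n)^{3/2},\qquad t_n=u_n+n\sigma_n^4 .$$

Then $t_n\to\infty$, $t_n\lesssim n$ and $t_n\le2n\varepsilon_n^2$. Define

$$L(F,\sigma)=\prod_{i=1}^n\frac{p_{F,\sigma}(X_i)}{p_0(X_i)},\qquad\bar L(\sigma)=\int L(F,\sigma)\,dD_\alpha(F),\qquad\Lambda_n=\int\bar L(s\sigma_n)\,dG(s).$$

The posterior is $\Lambda_n^{-1}L\,d\Pi_n$. By independence and Fubini's theorem,

$$\mathrm EL(F,\sigma)\le1,\qquad\mathrm E\bar L(\sigma)\le1,\qquad\mathrm E\sqrt{L(F,\sigma)}\le e^{-nh^2(p_0,p_{F,\sigma})/2}, \tag{5.1}$$

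the last because $\int\sqrt{p_0p}\,d\lambda=1-h^2(p_0,p)/2$ for any density $p$.

Let $I$ be the smallest closed interval containing the support of $p_0$. The observations lie in $I$ almost surely, and the density of $\alpha$ is bounded away from zero on $I$. For large $n$, Theorem 3 with $B=2$ therefore gives, almost surely,

$$L(F,\sigma)\le e^{R(\tau)}\bar L(\tau)\qquad\text{for all }F\text{ and all }\sigma\ge\tau\ge n^{-2}. \tag{5.2}$$

Here $R(s\sigma_n)\lesssim u_n(1+1/s)$ uniformly in $s>0$, since $(\log n)^2\lesssim u_n$.

We first bound the denominator. Fix $0<b_1<b_2<\infty$ with $g=G[b_1,b_2]>0$. By (5.2) with $F=P_0$ and $\sigma=\tau$, followed by Lemma 1,

$$\mathrm E\,\bar L(\tau)^{-1}\le e^{R(\tau)}\{P_0(p_0/q_\tau)\}^n\le e^{R(\tau)+31Hn\tau^4}.$$

The Cauchy–Schwarz inequality gives $\Lambda_n^{-1}\le g^{-2}\int_{[b_1,b_2]}\bar L(s\sigma_n)^{-1}\,dG(s)$. Consequently there is a constant $K>0$ such that, for large $n$,

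$$\mathrm E\,\Lambda_n^{-1}\le e^{Kt_n}. \tag{5.3}$$

We next bound the numerator. Let $A=\{(F,\sigma):h(p_0,p_{F,\sigma})>M\varepsilon_n\}$, and let $\tau_n=s_n\sigma_n\ge n^{-2}$, with $s_n$ to be chosen. On $\{\sigma\ge\tau_n\}$, write $L=\sqrt L\sqrt L$ and apply (5.2) to one of the two factors. This yields

$$\int_AL\,d\Pi_n\le\int_{\{\sigma<\tau_n\}}L\,d\Pi_n+e^{R(\tau_n)/2}\,\bar L(\tau_n)^{1/2}\int_A\sqrt L\,d\Pi_n .$$

By (5.1), the first integral on the right has expectation at most $G(s_n)$, the second has expectation at most $e^{-M^2n\varepsilon_n^2/2}$, and $\bar L(\tau_n)$ has expectation at most one. Markov's inequality, applied to these three variables and to $\Lambda_n^{-1}$, shows that

$$\Pi_n(A\mid X_1,\dots,X_n)=O_P\Big(e^{Kt_n}G(s_n)+e^{Kt_n+R(\tau_n)/2-M^2n\varepsilon_n^2/2}\Big). \tag{5.4}$$

Choose $s_n=\{\beta/(2Kt_n)\}^{1/\gamma}$. Then $s_n\to0$, and $\tau_n\gtrsim n^{-a_1-1/\gamma}$ exceeds $n^{-2}$ for large $n$. Since $G(s_n)\lesssim e^{-2Kt_n}$, the first term in (5.4) tends to zero. By Young's inequality,

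$$R(\tau_n)\lesssim u_nt_n^{1/\gamma}\le t_n+u_n^{\gamma/(\gamma-1)}\lesssim t_n+\sigma_n^{-2\kappa}\lesssim n\varepsilon_n^2,$$

where the power of $\log n$ is absorbed because $2\kappa>\gamma/(\gamma-1)$ and $\sigma_n\lesssim n^{-a_2}$. The second term in (5.4) thus tends to zero if $M$ is large enough. This proves (2.1).

If $G(s_0)=0$, choose $s_n=s_0$ instead. The first term in (5.4) vanishes and $R(\tau_n)\lesssim u_n\le t_n$, so the middle term of (2.1) is not needed. □

**6. Proof of Theorem 2.** Take $I=[-k_n,k_n]$ with $k_n=(2c^{-1}\log n)^{1/\nu}$. For large $n$, the event $\Omega_n$ that all observations lie in $I$ has probability at least $1-1/n$. On $I$ we have $\alpha'\gtrsim n^{-2d/c}$, so Theorem 3 applies with $B=2+2d/c$.

Redefine $u_n=\sigma_n^{-1}(\log n)^{3/2+1/\nu}$ and $t_n=u_n+n\sigma_n^4$. Then (5.2) holds on $\Omega_n$, again with $R(s\sigma_n)\lesssim u_n(1+1/s)$. The choice $F=P_0$ is still permitted, because Theorem 3 places no restriction on the support of $F$. Hence (5.3) holds with $1_{\Omega_n}\Lambda_n^{-1}$ in place of $\Lambda_n^{-1}$, and (5.4) follows as before. With $s_n=s_0$ and $\varepsilon_n$ given by (2.2), we have $G(s_n)=0$ and $R(\tau_n)\lesssim t_n\le2n\varepsilon_n^2$. The right side of (5.4) therefore tends to zero for large $M$. □
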